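\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{assump}[theor]{Assumption}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\mbbP}{\mathbb{P}}
\newcommand{\mbbE}{\mathbb{E}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}

\title[Monadic NP and planted cliques]
{Monadic NP, planted cliques, and almost everywhere separation from monadic co-NP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Fagin, existential monadic second-order logic ({\em monadic NP}) is not closed under negation. We prove that it is not even closed under negation {\em almost everywhere}, for graphs or for any finite relational signature with a symbol of arity at least two. Our main result (Theorem~\ref{separation}) gives a monadic NP sentence $\varphi$ and an infinite set of domain sizes along which $\varphi$ has limit probability $1/2$, while no monadic NP sentence agrees with $\neg\varphi$ with probability more than $1/2+o(1)$. The competing sentence may use arbitrary built-in relations, and it may quantify existentially over relations of any arity with at most $n^{2-\varepsilon}$ tuples. We also show that the Boolean hierarchy over monadic NP is strict almost everywhere. Both results follow from a theorem about circuits: if a polynomial-size constant-depth circuit with $n^{2-\varepsilon}$ nondeterministic bits accepts a random graph, then almost surely it still accepts after an arbitrary graph has been planted on a small random set of vertices.
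\end{abstract}

\maketitle

\section{Introduction}

\noindent
We study the logic {\em monadic NP}, whose sentences have the form $\exists X_1\ldots\exists X_t\,\alpha$ where $X_1,\ldots,X_t$ range over sets of elements and $\alpha$ is first-order. The negations of these sentences form {\em monadic co-NP}. If relations of every arity may be quantified, then the corresponding logics capture NP and co-NP \cite{Fag74}. In the monadic case the two logics are known to differ, since non-connectivity of graphs belongs to monadic NP and connectivity does not \cite{Fag75}.

This separation says nothing about typical graphs. Almost all graphs have diameter two, so connectivity agrees almost everywhere with a sentence that is always true. Hella, Kolaitis and Luosto \cite{HKL} introduced {\em almost everywhere equivalence} in order to compare logics when a vanishing proportion of the finite structures is disregarded. We consider the following problem.
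\begin{quote}
Are monadic NP and monadic co-NP almost everywhere equivalent with respect to the uniform distribution?
\end{quote}
In other words, can every monadic NP property be refuted by a monadic NP sentence that errs with probability tending to $0$? As far as I know this has been open.

Extension axioms, which give the zero-one law for first-order logic \cite{Fag76, Gleb}, do not settle the matter. In a random structure a few sets can code arithmetic on a domain which grows with the structure, and for this reason monadic NP has no convergence law \cite{KS, Kau, LB, PZ}. A lower bound must therefore apply to sentences that have access to arithmetic, and it must tolerate errors in both directions.

We show that the answer is no. Our sentence $\varphi$ says, for suitable $n$ and $k\approx 2\log_2 n$, that a graph with $n$ vertices has a clique of size $k$. Theorem~\ref{separation} states that no monadic NP sentence predicts $\neg\varphi$ better, in the limit, than a fair coin. This holds even with arbitrary built-in relations and with existential quantifiers over unary functions or other sparse relations. Theorem~\ref{boolean} states that Boolean combinations of $j+1$ monadic NP sentences are more expressive, almost everywhere, than Boolean combinations of $j$ such sentences.

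The idea is as follows. Once the quantified sets are fixed, what remains is a first-order sentence, and hence a circuit of constant depth. We pack many small vertex sets, called blocks, into the graph, and fix all edges that do not lie inside a block. Then we eliminate the quantifiers one level at a time, each time shrinking the blocks at random and giving up those blocks which obstruct the elimination. The probability of having to give up many blocks is so small that we can take a union bound over all values of the quantified sets. It follows that a witness for a random graph remains a witness when a clique is planted at a random place (Theorem~\ref{planting}). But at the threshold, a random graph with a planted clique looks like a random graph that happens to have one more clique.

Several earlier results are related to ours. Fagin's separation has been extended to built-in relations of moderate degree by Fagin, Stockmeyer and Vardi \cite{FSV} and to a built-in linear order by Schwentick \cite{Sch}. Ajtai \cite{Ajt} separated monadic NP from monadic co-NP in the presence of arbitrary built-in relations. These separations concern equivalence on all structures. Beame \cite{Bea} used restrictions that leave the edges inside a random vertex set free. Rossman \cite{Ros} showed that planting a clique in a random graph rarely changes the output of a small constant-depth circuit; see also Chen and Flum \cite{CF}. Those results concern deterministic circuits, and their error probabilities are far too large for a union bound over $2^n$ witnesses.

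Our Lemma~\ref{switching} is a variant of the multi-switching lemma of H{\aa}stad \cite{Has} and of Impagliazzo, Matthews and Paturi \cite{IMP}. Its proof uses Razborov's encoding method \cite{Raz}, together with the idea of Kelley \cite{Kel} and Lyu \cite{Lyu} of counting the possible obstructions before the free variables are chosen. The additional ingredient is that a whole block is discarded as soon as an obstruction meets it. The coding of relations by neighbourhoods in Lemma~\ref{coding} follows the approach of \cite{KS, Kau}. The calculations in Lemma~\ref{cliques} are classical \cite{BE, BHJ} and are included for completeness.

Section~\ref{prelim} fixes notation. Section~\ref{results} contains the central definitions and the statements of the results, which are proved in Section~\ref{proofs}. Section~\ref{conclusion} mentions some problems that remain.

\section{Preliminaries}\label{prelim}

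\noindent
We write $[n]=\{1,\ldots,n\}$, and $\binom{B}{2}$ is the set of two-element subsets, or {\em pairs}, of $B$. The base of $\log$ is $2$. Graphs are undirected and have no loops. A graph with vertex set $[n]$ is identified with an assignment of $0$ or $1$ to every pair in $\binom{[n]}{2}$, so pairs will also serve as Boolean variables. In the random graph $G(n,p)$ the pairs are edges independently with probability $p$. The {\em trace} of a vertex $v$ on a set $A$ is the set of neighbours of $v$ in $A$.

Signatures are finite and relational. The symbol $\mbbP_n$ denotes the uniform distribution on the structures with domain $[n]$ of the signature under consideration. When we speak about graphs it denotes the distribution of $G(n,1/2)$.

\begin{defin}{\bf (Circuits)}
A {\em circuit} is built from {\em inputs}, which are variables, negated variables or constants, by AND-gates and OR-gates of unbounded fan-in. Inputs have {\em level} $0$, and the level of a gate is one more than the largest level of its arguments. The {\em depth} of the circuit is the level of its output, and its {\em size} is the number of gates.

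A {\em DNF} is an ordered disjunction of {\em terms}, where a term is a conjunction of literals in distinct variables. It has {\em width} at most $\ell$ if no term has more than $\ell$ literals. A {\em restriction} is a partial assignment to the variables.
\end{defin}

\noindent
If a function has a decision tree of depth at most $\ell$, then both it and its negation are computed by DNFs of width at most $\ell$. We also use the following two results. The first is Fagin's theorem \cite{Fag74}, and the second is a form of the Chernoff bound \cite[Appendix~A]{AS}.

\begin{theor}\label{fagin}
Every class of finite structures of a fixed signature which is closed under isomorphism and belongs to NP is defined by an existential second-order sentence.
\end{theor}

\begin{lem}\label{chernoff}
For every $\delta>0$ there is $c>0$ such that every binomially distributed random variable $Z$ satisfies $\mbbP(|Z-\mbbE Z|>\delta\,\mbbE Z)\le 2e^{-c\,\mbbE Z}$.
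\end{lem}

\section{Sparse sentences and almost everywhere equivalence}\label{results}

\noindent
Our lower bounds apply to the following extension of monadic NP.

\begin{defin}\label{sparse}{\bf (Sparse sentences)}
Let $\sigma$ be a signature and $0<\varepsilon\le 1$. An {\em $\varepsilon$-sparse sentence} $\psi$ over $\sigma$ consists of
\begin{itemize}
\item[(a)] a signature $\tau$ and, for every $n$, an arbitrary $\tau$-structure $\mcB_n$ with domain $[n]$ (the {\em built-in relations}), and
\item[(b)] a first-order sentence $\alpha$ over $\sigma\cup\tau\cup\{R_1,\ldots,R_t\}$, where $R_1,\ldots,R_t$ are new relation symbols of any arities.
\end{itemize}
A $\sigma$-structure $\mcA$ with domain $[n]$ satisfies $\psi$ if $(\mcA,\mcB_n)$ can be expanded to a model of $\alpha$ in which each $R_i$ has at most $n^{2-\varepsilon}$ tuples. A sentence is {\em sparse} if it is $\varepsilon$-sparse for some $\varepsilon$.
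\end{defin}

\noindent
Every monadic NP sentence, with or without built-in relations, is $1$-sparse. So is every sentence that quantifies existentially over unary functions. We do not require the models of a sparse sentence to be closed under isomorphism. From now on, ``monadic NP sentence'' means one {\em without} built-in relations.

\begin{defin}{\bf (Almost everywhere equivalence)}
Sentences $\varphi$ and $\psi$ are {\em almost everywhere equivalent} if $\lim_{n\to\infty}\mbbP_n(\varphi\leftrightarrow\psi)=1$.
\end{defin}

\begin{defin}\label{nk}{\bf (Threshold sizes)}
For $k\ge 2$, let $n_k$ be the least $n$ such that $\binom{n}{k}2^{-\binom{k}{2}}\ge\ln 2$.
\end{defin}

\begin{defin}{\bf (Free sets)}
Let $C$ be a circuit with variables in $\binom{[n]}{2}$ and $G$ a graph on $[n]$. A set $S\subseteq[n]$ is {\em free for $C$ at $G$} if $C(H)=C(G)$ for every graph $H$ which agrees with $G$ outside $\binom{S}{2}$.
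\end{defin}

\noindent
Note that subsets of free sets are free. The first two theorems hold for graphs, and also for the structures of any signature that contains a symbol of arity at least two.

\begin{theor}\label{separation}{\bf (Almost everywhere separation)}
There is a monadic NP sentence $\varphi$ such that $\lim_{k\to\infty}\mbbP_{n_k}(\varphi)=1/2$ and, for every sparse sentence $\psi$,
\[
\limsup_{k\to\infty}\ \mbbP_{n_k}(\psi\leftrightarrow\neg\varphi)\ \le\ 1/2 .
\]
In particular, monadic NP and monadic co-NP are not almost everywhere equivalent.
\end{theor}

\begin{theor}\label{boolean}{\bf (Strictness of the Boolean hierarchy)}
For every $j\ge1$ there is a Boolean combination of $j+1$ monadic NP sentences which is not almost everywhere equivalent to any Boolean combination of $j$ sparse sentences.
\end{theor}

\begin{theor}\label{planting}{\bf (Planting preserves all witnesses)}
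Fix $0<p<1$, positive integers $c$ and $d$, and reals $\kappa\ge1$ and $\gamma>0$ with $\kappa+2\gamma<2$. There is $\eta>0$ such that the following holds for all sufficiently large $n$. Let $1\le s\le n^\gamma$, and let $\mcC$ be a set of at most $2^{n^\kappa}$ circuits with variables in $\binom{[n]}{2}$, each of depth at most $d$ and size at most $n^c$. Then, with probability at least $1-2^{-n^\kappa}$, the graph $G=G(n,p)$ has this property: for every $C\in\mcC$, the proportion of $s$-subsets of $[n]$ that are not free for $C$ at $G$ is at most $n^{-\eta}$.
\end{theor}

\begin{cor}\label{preservation}
Let $\psi$ be an $\varepsilon$-sparse sentence about graphs, $0<\gamma<\varepsilon/2$, $1\le s=s(n)\le n^\gamma$, and $G=G(n,p)$ with $0<p<1$ fixed.
\begin{itemize}
\item[(a)] Let $S$ be a uniformly random $s$-subset of $[n]$, independent of $G$. With probability tending to $1$, if $G\models\psi$ then $\psi$ holds in every graph which agrees with $G$ outside $\binom{S}{2}$.
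\item[(b)] If $n$ is sufficiently large and $\mbbP(G\models\psi)>2^{-n}$, then every graph with $s$ vertices is an induced subgraph of a model of $\psi$ with $n$ vertices.
\end{itemize}
\end{cor}

\noindent
A random graph almost surely has no clique of size $3\log n$. By part~(b), a monadic NP condition which guarantees merely that there is no clique of size $\lfloor n^{0.49}\rfloor$ holds with probability at most $2^{-n}$ for large $n$.

\begin{rem}{\bf (The assumptions)}
(i) If all symbols are unary, then monadic second-order logic has the same expressive power as first-order logic. So Theorem~\ref{separation} covers every signature for which a separation is possible.

(ii) Theorem~\ref{planting} fails when $\kappa+2\gamma>2$, where $1\le\kappa<2$ and $\gamma<1$. Let $F$ be a disjoint union of cliques of size $\max\{2,\lfloor n^{\kappa-1}\rfloor\}$ which covers as many vertices as possible. For every assignment to the edges of $F$, take the conjunction of literals that describes it. Every graph satisfies one of these at most $2^{n^\kappa}$ circuits. A set which is free for that circuit contains no edge of $F$, whereas almost every set of size $\lfloor n^\gamma\rfloor$ contains one.
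\end{rem}

\section{Proof of Theorems \ref{separation}, \ref{boolean} and \ref{planting}}\label{proofs}

\noindent
We begin with Theorem~\ref{planting}. It is proved by induction on the levels of a circuit in Proposition~\ref{induction}, and Lemma~\ref{switching} provides the induction step. Next we study cliques in $G(n_k,1/2)$ and show that their presence can be expressed in monadic NP (Proposition~\ref{definability}). Theorems~\ref{separation} and~\ref{boolean} are derived at the end.

\begin{defin}\label{run}{\bf (Long runs)}
Fix an integer $\ell\ge2$. Let $F$ be a DNF of width at most $\ell$ and $\rho$ a restriction. A {\em long run of $F$ from $\rho$} is a sequence $(t_i,V_i,\pi_i)$, $i=1,\ldots,r$, such that, with $\rho_1=\rho$ and $\rho_{i+1}=\rho_i\cup\pi_i$,
\begin{itemize}
\item[(a)] $t_i$ is the first term of $F$ that is not falsified by $\rho_i$,
\item[(b)] $V_i$ is the set of variables of $t_i$ that are not assigned by $\rho_i$, and $V_i\ne\emptyset$,
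\item[(c)] $\pi_i$ is an assignment to $V_i$, and
\item[(d)] $|V_1|+\dots+|V_{r-1}|<\ell\le|V_1|+\dots+|V_r|$.
\end{itemize}
The {\em support} of the run is $T=V_1\cup\dots\cup V_r$. Thus $r\le\ell$ and $\ell\le|T|<2\ell$.
\end{defin}

\noindent
If $F$ has no long run from $\rho$, then $F$ restricted by $\rho$ has a decision tree of depth less than $\ell$. This tree repeatedly queries all unassigned variables of the first term that is not yet falsified. It answers $1$ when that term has no unassigned variable, and $0$ when there is no such term.

\begin{assump}\label{setting}{\bf (The setting of the induction step)}
\begin{itemize}
\item $B_j$, $j\in J$, are finitely many sets of the same size $b$, any two of which have at most one element in common. Hence the sets $\binom{B_j}{2}$ are disjoint. Their union is denoted $E$.
\item $F_1,\ldots,F_M$ are DNFs of width at most $\ell$ with variables in $E$.
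\item $x\in\{0,1\}^E$ has independent entries, each equal to $1$ with probability $p$. We put $p_0=\min\{p,1-p\}$.
\item $B'_j$ is a uniformly random $b'$-subset of $B_j$, where $b'\le\theta b$ and $\theta\le1$. These subsets are independent of each other and of $x$.
\end{itemize}
\end{assump}

\begin{defin}\label{procedure}{\bf (The discarding procedure)}
Initially all indices in $J$ are {\em active}. A pair is {\em live} if it belongs to $\binom{B'_j}{2}$ for some active $j$. The {\em current restriction} $\rho$ is the restriction of $x$ to the pairs that are not live.

If some $F_i$ has a long run from $\rho$, choose such a DNF and run by a fixed rule that depends only on $\rho$. Let $T$ be the support of the run, and make every $j$ with $T\cap\binom{B_j}{2}\neq\emptyset$ inactive. This is one {\em round}. Rounds are repeated until no $F_i$ has a long run from the current restriction.
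\end{defin}

\noindent
A support consists of live pairs. So each round discards at least one and fewer than $2\ell$ indices, and no set $\binom{B_j}{2}$ meets the supports of two different rounds. Observe also that the procedure never reads the value of $x$ at a pair which is still live when the procedure ends.

\begin{lem}\label{switching}
Let $\Lambda=(8\cdot4^\ell/p_0^2)^\ell$. For every integer $u\ge1$, the probability that the discarding procedure has at least $u$ rounds is at most $\big(M\Lambda\theta^{\sqrt{\ell}}\big)^u$.
\end{lem}

\begin{proof}
Call $(x,T_1,\ldots,T_u)$ {\em feasible} if, for some choice of the sets $B'_j$, the procedure applied to $x$ has at least $u$ rounds and the first $u$ supports are $T_1,\ldots,T_u$. Let $w(x)$ be the probability of the string $x$. We first prove that
\begin{equation}\label{weight}
\sum_{(x,T_1,\ldots,T_u)\text{ feasible}}w(x)\ \le\ (M\Lambda)^u .
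\end{equation}

For each feasible tuple, fix one choice of the sets $B'_j$ which witnesses feasibility. This determines the runs of the first $u$ rounds. Construct a string $y$ from $x$ as follows: for every triple $(t_i,V_i,\pi_i)$ in these runs, give the variables in $V_i$ the values that satisfy their literals in $t_i$. The sets $V_i$ are pairwise disjoint, also between different rounds, so $y$ is well defined. It differs from $x$ in at most $2\ell u$ places, and therefore
\begin{equation}\label{ratio}
w(x)\le p_0^{-2\ell u}\,w(y).
\end{equation}
For each round $h\le u$ we record the following {\em advice}:
\begin{itemize}
\item the index of the chosen DNF and the length $r$ of the run;
\item for each $i\le r$, the positions that $V_i$ occupies in the term $t_i$, and the values given by $\pi_i$, in the order of these positions;
\item the values of $x$ on $T_h$, in a fixed order of the variables, padded to length $2\ell$.
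\end{itemize}
For one round there are at most $M\cdot\ell\cdot(4^\ell)^\ell\cdot4^\ell\le M(8\cdot4^\ell)^\ell$ possibilities.

We claim that $y$ and the advice determine $(x,T_1,\ldots,T_u)$. Suppose that $T_1,\ldots,T_{h-1}$ have been found, and that $z$ has been obtained from $y$ by restoring the values of $x$ on these sets. Then $z$ agrees with $x$ outside $T_h\cup\dots\cup T_u$. All pairs in this union are live at the start of round $h$, so $z$ extends the restriction $\rho_1$ from which the run of that round starts.

Let $F$ be the DNF of round $h$, which is named in the advice. The terms before $t_1$ are falsified by $\rho_1$, and $z$ satisfies $t_1$ by the construction of $y$. Hence $t_1$ is the first term of $F$ that $z$ satisfies. The advice now gives $V_1$ and $\pi_1$, and we overwrite $z$ on $V_1$ by $\pi_1$. The new string extends $\rho_2$ and still agrees with $y$ on $V_2,\ldots,V_r$, so the first term that it satisfies is $t_2$. Continuing in this way we find $V_1,\ldots,V_r$ and hence $T_h$. Finally the advice lets us restore the values of $x$ on $T_h$. After $u$ such steps we have recovered $x$, which proves the claim.

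Thus every $y$ arises from at most $\big(M(8\cdot4^\ell)^\ell\big)^u$ feasible tuples. Since $\sum_yw(y)=1$, inequality~\eqref{ratio} gives~\eqref{weight}.

Now fix a feasible tuple and let the sets $B'_j$ be random. Let $v_j$ be the number of elements that belong to some pair in $(T_1\cup\dots\cup T_u)\cap\binom{B_j}{2}$. If the procedure applied to $x$ produces $T_1,\ldots,T_u$, then these $v_j$ elements lie in $B'_j$, for every $j$. The probability of this is at most $\prod_j\theta^{v_j}$. Let $I_h$ be the set of $j$ such that $T_h$ meets $\binom{B_j}{2}$. Then
\[
\sum_{j\in I_h}v_j\ \ge\ \Big(\sum_{j\in I_h}v_j^2\Big)^{1/2}\ \ge\ |T_h|^{1/2}\ \ge\ \sqrt{\ell}.
\]
As $I_1,\ldots,I_u$ are disjoint, the probability is at most $\theta^{u\sqrt{\ell}}$. We sum over all feasible tuples and apply~\eqref{weight}.
\end{proof}

\begin{defin}\label{blocks}{\bf (The blocks)}
Let $p,c,d,\kappa,\gamma$ be as in Theorem~\ref{planting}. Choose $\beta$ with $\gamma<\beta<1-\kappa/2$, so that $\beta<1/2$. Put
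\[
\delta=\frac{\beta-\gamma}{d},\qquad
\ell=\Big\lceil\Big(\frac{c+1}{\delta}\Big)^2\Big\rceil,\qquad
b_h=\lfloor n^{\beta-h\delta}\rfloor\quad(0\le h\le d).
\]
Then $b_d=\lfloor n^\gamma\rfloor$ and $b_h\le2n^{-\delta}b_{h-1}$.

By Bertrand's postulate there is a prime $P$ with $n/(2b_0)\le P\le n/b_0$, and $P\ge b_0$ when $n$ is large. Embed $\{0,\ldots,b_0-1\}\times\mathbb{F}_P$ into $[n]$ by a uniformly random injection. Let $B^0_1,\ldots,B^0_m$ be the images of the sets
\[
\{(i,ai+a'):0\le i<b_0\},\qquad a,a'\in\mathbb{F}_P .
\]
Any two of them have at most one element in common, and $m=P^2\ge n^{2-2\beta}/4$. For $h=1,\ldots,d$ let $B^h_j$ be a uniformly random $b_h$-subset of $B^{h-1}_j$, chosen independently for different $j$. All these choices are independent of $G=G(n,p)$.
\end{defin}

\begin{prop}\label{induction}{\bf (Elimination of all levels)}
For all sufficiently large $n$, every integer $u\ge1$ and every circuit $C$ of depth at most $d$ and size at most $n^c$, the following has probability at least $1-d2^{-u}$: all but at most $2\ell du+\ell$ of the sets $B^d_1,\ldots,B^d_m$ are free for $C$ at $G$.
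\end{prop}

\begin{proof}
Condition on the sets $B_j^0$. We construct sets $[m]=J_0\supseteq J_1\supseteq\dots\supseteq J_d$. Let $L_h=\bigcup_{j\in J_h}\binom{B^h_j}{2}$, and let $\rho_h$ be the restriction of $G$ to the pairs outside $L_h$. By the {\em history at stage $h$} we mean the sets $B^i_j$ with $i\le h$, together with $J_h$ and $\rho_h$. We maintain two conditions.
\begin{itemize}
\item[(1)] Every input and every gate of level at most $h$, restricted by $\rho_h$, has a decision tree of depth less than $\ell$.
\item[(2)] Given the history at stage $h$, the pairs in $L_h$ are edges of $G$ independently with probability $p$.
\end{itemize}
Both conditions hold for $h=0$.

Suppose that they hold for $h-1$. By~(1), each OR-gate of level $h$, and the negation of each AND-gate of level $h$, is computed under $\rho_{h-1}$ by a DNF of width at most $\ell$ with variables in $L_{h-1}$. Choose these at most $n^c$ DNFs by a fixed rule from $\rho_{h-1}$. Given the history, (2) shows that Assumption~\ref{setting} holds with $J=J_{h-1}$, $B_j=B_j^{h-1}$, $B'_j=B_j^h$ and $\theta=2n^{-\delta}$. Run the discarding procedure, and let $J_h$ be the set of indices that are active at the end.

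None of the DNFs has a long run from the final restriction, so~(1) holds for the gates of level $h$. It continues to hold at lower levels because $\rho_h$ extends $\rho_{h-1}$. The construction up to stage $h$ has read no value of $G$ on $L_h$, so changing these values does not change the history. This gives~(2).

Since $\delta\sqrt{\ell}\ge c+1$ and $\Lambda$ is a constant, we have for large $n$
\[
n^c\Lambda(2n^{-\delta})^{\sqrt{\ell}}\ \le\ \Lambda2^{\sqrt{\ell}}/n\ \le\ 1/2 .
\]
Hence, by Lemma~\ref{switching}, $|J_{h-1}\setminus J_h|\le2\ell u$ with probability at least $1-2^{-u}$. So $|J_d|\ge m-2\ell du$ with probability at least $1-d2^{-u}$.

By~(1), the output of $C$ restricted by $\rho_d$ has a decision tree of depth less than $\ell$. Follow the path that $G$ takes in this tree, and remove from $J_d$ every $j$ for which a pair in $\binom{B^d_j}{2}$ is queried on the path. Fewer than $\ell$ indices are removed. For every remaining $j$, changing $G$ inside $\binom{B^d_j}{2}$ affects neither $\rho_d$ nor the path, so $B^d_j$ is free.
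\end{proof}

\begin{proof}[Proof of Theorem~\ref{planting}]
Let $\eta=(2-\kappa-2\beta)/2>0$ and $u=\lceil3n^\kappa\rceil$. Then $(2\ell du+\ell)/m=O(n^{-2\eta})$, which is less than $n^{-\eta}/2$ for large $n$. Let $S_j$ be a uniformly random $s$-subset of $B^d_j$. Because of the random injection in Definition~\ref{blocks}, each $S_j$ is a uniformly random $s$-subset of $[n]$.

Fix $C\in\mcC$, and let $\Phi$ be the proportion of $j\in[m]$ such that $S_j$ is not free for $C$ at $G$. By Proposition~\ref{induction},
\[
\mbbP(\Phi\ge n^{-\eta}/2)\le d2^{-u}.
\]
Call $G$ {\em bad for $C$} if the proportion of $s$-sets that are not free exceeds $n^{-\eta}$. For such a graph $\mbbE(\Phi\mid G)>n^{-\eta}$. As $\Phi\le1$, it follows that $\mbbP(\Phi\ge n^{-\eta}/2\mid G)\ge n^{-\eta}/2$. Hence $G$ is bad for $C$ with probability at most $2dn^\eta2^{-u}$. The probability that $G$ is bad for some member of $\mcC$ is therefore at most $2dn^\eta2^{-2n^\kappa}$, which is at most $2^{-n^\kappa}$ for large $n$.
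\end{proof}

\begin{proof}[Proof of Corollary~\ref{preservation}]
Choose $\kappa$ with $2-\varepsilon<\kappa<2-2\gamma$. The relations $R_1,\ldots,R_t$ of Definition~\ref{sparse} can be chosen in $2^{O(n^{2-\varepsilon}\log n)}\le2^{n^\kappa}$ ways. For each choice, replace every quantifier in $\alpha$ by a gate of fan-in $n$, move the negations to the inputs, and replace the atoms that do not involve the edge relation by their truth values. This gives a circuit of depth at most $d$ and size at most $n^c$, where $c$ and $d$ depend only on $\alpha$. A graph satisfies $\psi$ if and only if one of these circuits accepts it.

Suppose that $G$ satisfies $\psi$ and has the property in Theorem~\ref{planting}. Fix a circuit which accepts $G$. A random $S$ is free for this circuit with probability at least $1-n^{-\eta}$, which proves~(a). Under the hypothesis of~(b) such a graph $G$ exists, because $2^{-n^\kappa}\le2^{-n}$. We can then put any graph on one of its free $s$-sets.
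\end{proof}

\begin{assump}\label{threshold}{\bf (Graphs at the threshold)}
In the rest of this section $n=n_k$, $G=G(n,1/2)$, and limits are taken as $k\to\infty$. The number of cliques of size $k$ in a graph $H$ is denoted $N(H)$, and $N=N(G)$. We put $\mu=\mbbE N=\binom{n}{k}2^{-\binom{k}{2}}$. The graph $G^+$ is obtained from $G$ by turning an independent, uniformly random $k$-set $S$ into a clique.
\end{assump}

\noindent
Let $a_k=\big(k!\,2^{\binom{k}{2}}\ln2\big)^{1/k}$. The inequalities $(x-k)^k\le k!\binom{x}{k}\le x^k$, for integers $x\ge k$, give $a_k\le n_k\le a_k+k+1$. By Stirling's formula,
\begin{equation}\label{size}
n=(1+o(1))\,\frac{k\,2^{k/2}}{e\sqrt2}.
\end{equation}
In particular $2^{k/2}\le n\le k2^{k/2}$ for large $k$. The minimality of $n$ gives $\ln2\le\mu\le\frac{n}{n-k}\ln2$, so $\mu\to\ln2$.

\begin{lem}\label{cliques}
Fix an integer $i\ge0$.
\begin{itemize}
\item[(a)] $\mbbP(N=i)\to(\ln2)^i/(2\cdot i!)$. In particular $\mbbP(N=0)\to1/2$.
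\item[(b)] For every uniformly bounded sequence of real functions $f=f_k$ on graphs,
\[
\mbbE\big(f(G^+)\mid N=i\big)=\mbbE\big(f(G)\mid N=i+1\big)+o(1).
\]
\end{itemize}
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{plusone}
\mbbP\big(N(G^+)=N+1\big)\to1 .
\end{equation}
The equality holds unless $S$ is already a clique in $G$, which has probability $o(1)$, or $G^+$ has a $k$-clique that meets $S$ in $j$ vertices for some $2\le j\le k-1$. The expected number of such cliques is
\[
e_j=\binom{k}{j}\binom{n-k}{k-j}2^{\binom{j}{2}-\binom{k}{2}} .
\]
If $j\le3k/4$, then $\binom{n-k}{k-j}\le\binom{n}{k}(k/n)^j$ and $2^{j/2}\le n^{3/4}$, so $e_j\le\mu(k^2n^{-1/4})^j$. If $j>3k/4$, then $\binom{k}{2}-\binom{j}{2}\ge j(k-j)$, so
\[
e_j\le(kn2^{-j})^{k-j}\le(k^22^{-k/4})^{k-j}.
\]
Hence $\sum_{j=2}^{k-1}e_j=o(1)$, which proves~\eqref{plusone}.

For every graph $H$ on $[n]$, summing over its $k$-cliques gives
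\begin{equation}\label{density}
\mbbP(G^+=H)=N(H)\,\mbbP(G=H)/\mu .
\end{equation}
From~\eqref{plusone} and~\eqref{density} we get $\mbbP(N=i)=(i+1)\mbbP(N=i+1)/\mu+o(1)$ for every $i$. Since $\mbbE N$ is bounded, every subsequential limit of the distribution of $N$ is a probability distribution. By the recursion it is the Poisson distribution with mean $\ln2$. This proves~(a).

By~\eqref{density}, the distribution of $G^+$ given $N(G^+)=i+1$ equals the distribution of $G$ given $N=i+1$. The events $N(G^+)=i+1$ and $N=i$ differ by an event of probability $o(1)$, by~\eqref{plusone}, and their probabilities are bounded away from $0$, by~(a). This proves~(b).
\end{proof}

\noindent
It remains to express ``$N\ge i$'' in monadic NP. The sentence will guess cliques, guess a certificate for an upper bound on the number of vertices, and check that the cliques are large enough for that bound.

\begin{defin}{\bf (Typical graphs)}
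A graph on $[n]$ is {\em typical} if the following hold.
\begin{itemize}
\item[(T1)] If $U'\subseteq U\subseteq[n]$ and $|U|\le0.95\log n$, then the number of vertices outside $U$ with trace $U'$ on $U$ lies between $0.99\,n2^{-|U|}$ and $1.01\,n2^{-|U|}$.
\item[(T2)] There are sets $Y$ and $A$ with $|Y|=\lfloor0.89\log n\rfloor$ and $|A|=\lfloor0.3\log n\rfloor$ such that distinct common neighbours of $Y$ have distinct traces on $A$.
\end{itemize}
\end{defin}

\begin{lem}\label{typical}
The probability that $G$ is typical tends to $1$.
\end{lem}

\begin{proof}
Each number in (T1) is binomially distributed with mean $(1-o(1))n2^{-|U|}\ge n^{0.05}/2$, and there are at most $(2n+1)^{\log n}$ choices of $(U,U')$. So (T1) follows from Lemma~\ref{chernoff}. For (T2), fix disjoint sets $Y$ and $A$ of the required sizes. The probability that $A$ contains a common neighbour of $Y$ is at most $|A|2^{-|Y|}=o(1)$. The expected number of pairs of common neighbours of $Y$ outside $A$ with the same trace on $A$ is at most $n^22^{-2|Y|-|A|}=O(n^{-0.08})$.
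\end{proof}

\begin{lem}\label{coding}
Fix positive integers $K$ and $r$. There is a first-order formula $\xi(x_1,\ldots,x_r,\bar W)$ in the language of graphs, with a tuple $\bar W$ of set variables, such that the following holds in every sufficiently large typical graph. If $|D|\le K\log n$ and $R\subseteq D^r$, then $\xi$ defines $R$ on $D$ for some values of $\bar W$.
\end{lem}

\begin{proof}
Split $D$ into $2Kr$ parts, each of size at most $(\log n)/(2r)+1$. Any $r$ parts have together at most $0.95\log n$ elements, so by (T1) every subset of their union is the trace of some vertex on that union.

Order each part linearly, and choose a set $O$ of vertices whose traces on the part are precisely its nonempty initial segments. For $x$ and $y$ in the part, $x\le y$ if and only if every member of $O$ that is adjacent to $y$ is adjacent to $x$. So the orders are first-order definable from the parts and the sets $O$.

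The {\em type} of a tuple in $D^r$ tells which part each entry belongs to, and which of $<$, $=$, $>$ holds between any two entries in the same part. The number of types is bounded in terms of $K$ and $r$. A tuple is determined by its type and the set of its entries. For each type $\nu$ let $U_\nu$ be the union of the parts that it mentions. Form a set $W_\nu$ by choosing, for every tuple in $R$ of type $\nu$, a vertex whose trace on $U_\nu$ is the set of entries of the tuple. Then a tuple of type $\nu$ belongs to $R$ if and only if some member of $W_\nu$ has its set of entries as trace on $U_\nu$. This is a first-order condition, with the parts, the sets $O$ and the sets $W_\nu$ as parameters.
\end{proof}

\begin{prop}\label{definability}{\bf (Expressing the presence of cliques)}
For every $i\ge1$ there is a monadic NP sentence $\varphi_i$ such that, for all sufficiently large $k$ and every typical graph $H$ on $[n_k]$, we have $H\models\varphi_i$ if and only if $N(H)\ge i$.
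\end{prop}

\begin{proof}
For $q\in\{20,\ldots,40\}$ consider the following conditions on sets $X_1,\ldots,X_i$, $Y$, $A$, $A'$ and $W_1,\ldots,W_q$. Here $Z$ denotes the set of common neighbours of $Y$.
\begin{itemize}
\item[(a)] $X_1,\ldots,X_i$ are distinct cliques.
\item[(b)] Distinct members of $Z$ have distinct traces on $A$, and every member of $Z$ has the same trace on $A$ as some member of $W_1\cup\dots\cup W_q$.
\item[(c)] For each $j\le q$, distinct members of $W_j$ have distinct traces on $A'$.
\item[(d)] $|Y|\le10|A'|$, and $q\,2^{|Y|+|A'|}\le0.3\,|X_h|\,2^{|X_h|/2}$ for every $h\le i$.
\end{itemize}
Conditions (a)--(c) are first-order.

Let $D=X_1\cup\dots\cup X_i\cup Y\cup A'$. Condition~(d) is an isomorphism-invariant property of the structure $(D,X_1,\ldots,X_i,Y,A')$, and after squaring the inequalities it can be decided in polynomial time. By Theorem~\ref{fagin} it is expressed by an existential second-order sentence. Relativize this sentence to $D$, and replace each quantified relation by a formula from Lemma~\ref{coding} with $K=2i+1$, quantifying existentially over its set variables. We obtain a monadic NP formula~(d$'$). It implies~(d) in every graph, because any values of the set variables define some relations on $D$. Conversely, (d) implies (d$'$) in a large typical graph if $|D|\le(2i+1)\log n$.

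Let $\varphi_i$ say that, for some $q\in\{20,\ldots,40\}$, there are sets which satisfy (a), (b), (c) and (d$'$). Monadic NP is closed under finite disjunctions, so $\varphi_i$ can be written as a monadic NP sentence.

{\em Suppose that $H\models\varphi_i$.} By (b) and (c) we have $|Z|\le q2^{|A'|}$. If $|Y|\le0.95\log n$, then (T1) gives $|Z|\ge0.99\,n2^{-|Y|}$. If $|Y|>0.95\log n$, then (d) gives $2^{|Y|+|A'|}\ge2^{1.1|Y|}\ge n$. In both cases
\[
q\,2^{|Y|+|A'|}\ge0.99\,n .
\]
If some $X_h$ had fewer than $k$ elements, then (d) and~\eqref{size} would give
\[
0.99\,n\ \le\ 0.3\,k\,2^{(k-1)/2}\ =\ (0.3\,e+o(1))\,n,
\]
which is false because $0.3\,e<0.82$. So each $X_h$ has at least $k$ elements. If all of them have exactly $k$ elements, then $N(H)\ge i$ by~(a). Otherwise $N(H)\ge k+1\ge i$.

{\em Now suppose that $N(H)\ge i$.} Let $X_1,\ldots,X_i$ be distinct $k$-cliques, and take $Y$ and $A$ from (T2). By (T1), $0.99\,n^{0.11}\le|Z|\le2.02\,n^{0.11}$. Choose the integer $a$ with $20\le|Z|/2^a<40$, and let $q=\lceil|Z|/2^a\rceil$. Then $a=0.11\log n+O(1)$ and $|Z|\le q2^a\le1.05|Z|$. Let $A'$ be any set of $a$ vertices which is disjoint from $A$.

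Assign to the vertices $z\in Z$ distinct pairs $(j_z,U_z)$ with $j_z\in[q]$ and $U_z\subseteq A'$. Since $|A\cup A'|\le0.95\log n$, (T1) gives a vertex $w_z$ which has the same trace as $z$ on $A$ and has trace $U_z$ on $A'$. With $W_j=\{w_z:j_z=j\}$, conditions (b) and (c) hold. Moreover $|Y|\le10a$, and
\[
q\,2^{|Y|+a}\ \le\ 1.05\cdot1.01\,n\ <\ 0.3\,k\,2^{k/2}
\]
by~\eqref{size}, because $0.3\,e\sqrt2>1.15$. Thus (d) holds. Finally $k\le2\log n$ and $|Y|+a\le\log n$, so $|D|\le(2i+1)\log n$ and (d$'$) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{separation} for graphs]
Let $\varphi=\varphi_1$. By Lemma~\ref{typical} and Proposition~\ref{definability}, $\varphi$ agrees with ``$N\ge1$'' with probability $1-o(1)$. So $\mbbP(\varphi)\to1/2$ by Lemma~\ref{cliques}(a).

Let $\psi$ be sparse. As $k=O(\log n)$, Corollary~\ref{preservation}(a) gives
\begin{equation}\label{monotone}
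\mbbP\big(G\models\psi\ \text{ and }\ G^+\not\models\psi\big)=o(1).
\end{equation}
Together with Lemma~\ref{cliques} this shows that, for every fixed $i$,
\[
\mbbP(\psi\mid N=i)\ \le\ \mbbP(G^+\models\psi\mid N=i)+o(1)\ =\ \mbbP(\psi\mid N=i+1)+o(1).
\]
Hence $\mbbP(\psi\mid N=0)\le\mbbP(\psi\mid N=i)+o(1)$ for every fixed $i$. Since $\mbbP(N>L)\le\mu/L$ for all $L\ge1$, it follows that
\[
\mbbP(\psi\mid N=0)\ \le\ \mbbP(\psi\mid N\ge1)+o(1).
\]
Both conditioning events have limit probability $1/2$, and therefore
\[
\mbbP(\psi\leftrightarrow\neg\varphi)
=\tfrac12\,\mbbP(\psi\mid N=0)+\tfrac12\big(1-\mbbP(\psi\mid N\ge1)\big)+o(1)
\ \le\ \tfrac12+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{boolean} for graphs]
Let $\chi$ say that an odd number of the sentences $\varphi_1,\ldots,\varphi_{j+1}$ are true. With probability $1-o(1)$, $\chi$ holds if and only if $\min\{N,j+1\}$ is odd. Suppose that $\chi$ is almost everywhere equivalent to a Boolean combination $\chi'$ of sparse sentences $\psi_1,\ldots,\psi_j$. Let $f(H)$ be the number of these sentences that hold in $H$.

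Fix $0\le i\le j$ and condition on $N=i$. By Lemma~\ref{cliques}, with probability $1-o(1)$ the truth value of $\chi'$ is the parity of $i$ in $G$ and the parity of $i+1$ in $G^+$. So some $\psi_h$ changes its truth value. By~\eqref{monotone}, with probability $1-o(1)$ no $\psi_h$ changes from true to false. Hence $f(G^+)\ge f(G)+1$ with probability $1-o(1)$, and Lemma~\ref{cliques}(b) gives
\[
\mbbE\big(f(G)\mid N=i+1\big)\ \ge\ \mbbE\big(f(G)\mid N=i\big)+1-o(1).
\]
Summing over $i=0,\ldots,j$ we get $\mbbE(f(G)\mid N=j+1)\ge j+1-o(1)$. This is impossible, since $f\le j$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{separation} and~\ref{boolean} for other signatures]
Let $R\in\sigma$ have arity at least two. For a $\sigma$-structure $\mcA$ on $[n]$, let $G(\mcA)$ be the graph in which distinct $u$ and $v$ are adjacent when exactly one of $R(u,v,\ldots,v)$ and $R(v,u,\ldots,u)$ holds. Substituting this definition for the edge relation turns each $\varphi_i$ into a monadic NP sentence over $\sigma$.

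Let $\mcA^-$ be obtained from $\mcA$ by making $R(v,u,\ldots,u)$ false whenever $u<v$. If $\mcA$ is uniformly random, then $G(\mcA)$ is distributed as $G(n,1/2)$ and is independent of $\mcA^-$. Moreover $\mcA$ is quantifier-free definable from $G(\mcA)$, $\mcA^-$ and the natural order on $[n]$.

Consider a sparse sentence over $\sigma$, or a Boolean combination of such sentences. For each $n$, fix a value of $\mcA^-$ which maximizes the conditional probability that it agrees with the translation of $\neg\varphi$, respectively $\chi$. Regard this value and the order as additional built-in relations. We obtain a sentence of the same kind about graphs whose probability of agreement is at least as large. So the results for graphs apply.
\end{proof}

\section{Concluding remarks}\label{conclusion}

\noindent
The bound $1/2$ in Theorem~\ref{separation} has been proved along the sizes $n_k$. This suffices to rule out almost everywhere equivalence, but I have not shown that a single sentence has the same behaviour for all large $n$.

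The restriction to $n^{2-\varepsilon}$ tuples will be difficult to remove completely. With built-in relations and existential quantifiers over binary relations, a sentence can guess and verify the values of all gates of a Boolean circuit with $O(n^2)$ gates of fan-in two. So Theorem~\ref{separation} with $\varepsilon=0$ would imply that $\varphi$ has no such circuits, that is, none of size linear in the length of the input.

Theorem~\ref{boolean} concerns Boolean combinations. Are the higher levels of the monadic quantifier alternation hierarchy also distinct almost everywhere on graphs? The union bound behind Theorem~\ref{planting} deals with one block of set quantifiers and gives no information about a second block.

Finally, consider a graph property such that both it and its complement are defined by monadic NP sentences on all finite graphs. By Corollary~\ref{preservation}, its truth value almost surely does not change when a small graph is planted at random. Must every such property have asymptotic probability $0$ or $1$?

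\end{document}
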